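\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\gr}{gr}

\title{Maps to toric curves and semigroup modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
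A conjecture of A. Oblomkov and Z. Yun states that the scheme of rigidified degree one maps from $\mathbb{P}^1$ to a toric curve has length equal to the Euler characteristic of the compactified Jacobian of the curve. We disprove it. We show that the length is always at least the Euler characteristic, that the two agree for Arf semigroups, and that their ratio is unbounded, even for Gorenstein curves.
\end{abstract}

\section{Introduction}

Let $\Gamma\subset\NN=\{0,1,2,\ldots\}$ be a numerical semigroup, that is, a submonoid with finite complement. The toric curve $C_\Gamma$ is obtained from $\mathrm{Spec}\,\CC[\Gamma]$ by adding a smooth point at infinity. Degree one maps $\mathbb{P}^1\to C_\Gamma$, rigidified at infinity, form a scheme with one closed point. We denote its ring of functions by $\OO_\Gamma$. We denote by $\chi(\Gamma)$ the Euler characteristic of the compactified Jacobian of $C_\Gamma$. By torus localization, it is the number of $\Gamma$-modules in $\ZZ$ up to translation (\cite[Section 7.1]{oy}).

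If $\Gamma$ is generated by two coprime numbers $m$ and $n$, then the results of A. Beauville (\cite{beauville}) and of B. Fantechi, L. G\"ottsche and D. van Straten (\cite{fgs}) give
$$\dim\OO_\Gamma=\chi(\Gamma)=\frac{(m+n-1)!}{m!\,n!}.$$
In this case E. Gorsky (\cite{gorsky}) identified $\OO_\Gamma$ with the spherical part of a finite-dimensional representation of a rational Cherednik algebra. A. Oblomkov and Z. Yun (\cite{oy}) related $\OO_\Gamma$ to the cohomology ring of the compactified Jacobian, and their conjecture on this ring was recently proved by D. Maulik, J. Shen and Q. Yin (\cite{msy}).

Oblomkov and Yun also conjectured (\cite[Conjecture 7.1.1]{oy}) that
\begin{equation}\label{conj}
\dim\OO_\Gamma=\chi(\Gamma)
\end{equation}
for every $\Gamma$, and verified this for many non-planar curves. We show that the conjecture is false.

\begin{theorema}
\begin{enumerate}
\item[(a)] For every numerical semigroup one has $\dim\OO_\Gamma\ge\chi(\Gamma)$.
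\item[(b)] Equality holds for all Arf semigroups.
\item[(c)] The inequality is strict for
$$\Gamma=\{0,38,39,40,\ldots\}\setminus\{63,64,66,70,75\}.$$
\item[(d)] The ratio $\dim\OO_\Gamma/\chi(\Gamma)$ is unbounded on the set of $\Gamma$ for which $C_\Gamma$ is Gorenstein.
\end{enumerate}
\end{theorema}

We realize the $\Gamma$-modules as points of an affine space, so that the equations of $\OO_\Gamma$ are leading terms of functions vanishing at these points. Then (\ref{conj}) implies that every function vanishing at the points can be expressed through these functions without raising the degree. In (c) we test this property on three small families of modules. The resulting linear system has 26 unknowns, and no computer calculation is needed, although $\dim\OO_\Gamma>2^{37}$.

\begin{remark}
For rational curves with planar singularities the inequality goes the other way: the length is at most the Euler characteristic, with equality exactly when the scheme of maps is a complete intersection (\cite{zhao}). We do not address the conjecture on planar curves made in \cite[Section 7.2]{oy}. We also do not know whether (\ref{conj}) holds when $\Gamma$ is the semigroup of a plane branch.
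\end{remark}

In sections 2 and 3 we describe the two sides of (\ref{conj}) and prove (a). Section 4 treats Arf semigroups. Section 5 contains two lemmas on polynomials in power sums, which are used in section 6 to prove (c). In section 7 we deduce (d).

\section{Maps to a toric curve}

\begin{definition}(\cite{oy})
The scheme $\mathrm{Spec}\,\OO_\Gamma$ represents the functor which sends a $\CC$-algebra $B$ to the set of homomorphisms $\phi:\CC[\Gamma]\to B[t]$ such that
$$\deg(\phi(t^\gamma)-t^\gamma)\le\gamma-2\quad\mbox{for all }\gamma\in\Gamma\setminus\{0\}.$$
\end{definition}

The ring is defined over $\mathbb{Q}$ in \cite{oy}, which does not affect its dimension. It is a quotient of the ring attached to any two coprime elements of $\Gamma$, so it is local and finite-dimensional by \cite{fgs}. We denote its maximal ideal by $\mm$.

Let $\Lambda=\CC[p_2,p_3,\ldots]$, with $\deg p_k=k$, and put
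$$f(t)=t\exp\Big(-\sum_{k\ge2}\frac{p_k}{k}t^{-k}\Big).$$
We set $\deg t=1$, so that $f$ is homogeneous of degree 1. The symbol $\Res$ denotes the coefficient of $t^{-1}$ in the expansion at $t=\infty$. For a rational function it is the sum of the residues at the finite poles.

\begin{definition}
For a submonoid $\Gamma\subset\NN$, let $I_\Gamma\subset\Lambda$ be the homogeneous ideal spanned by the elements $\Res(\psi f^\gamma)$ with $\gamma\in\Gamma$ and $\psi\in\Lambda[t]$.
\end{definition}

For two generators, the following description by fractional powers appears in \cite[Section 3]{gorsky} and in \cite{oy}.

\begin{lemma}\label{pres}
For every numerical semigroup, $\OO_\Gamma\simeq\Lambda/I_\Gamma$.
\end{lemma}

\begin{proof}
For $\gamma>0$ the polynomial $\phi(t^\gamma)$ has a unique $\gamma$-th root in $t+t^{-1}B[[t^{-1}]]$. These roots coincide, because $\phi(t^\gamma)^{\gamma'}=\phi(t^{\gamma'})^{\gamma}$. So $\phi$ is the same as a series in $t+t^{-1}B[[t^{-1}]]$ whose $\gamma$-th power is a polynomial for all $\gamma\in\Gamma$. Such series are the images of $f$ under the homomorphisms $\Lambda/I_\Gamma\to B$.
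\end{proof}

\begin{example}
Let $\Gamma=\{0,3,4,5,\ldots\}$ and write $f^3=t^3+u_2t+u_3$. Up to scalars, the coefficients of $f^4$ give the relations $u_2u_3$ and $9u_3^2-2u_2^3$, and those of $f^5$ give $9u_3^2-u_2^3$. There are no relations of degree less than 5, so $\OO_\Gamma$ has the basis $1,u_2,u_3,u_2^2$.
\end{example}

\section{Modules over a semigroup}

Throughout, $\Delta$ denotes a subset of $\ZZ$ which is bounded below and contains all large integers. It is a \emph{$\Gamma$-module} if $\Delta+\Gamma\subset\Delta$. An \emph{$l$-hook} of $\Delta$ is an element $j\in\Delta$ with $j+l\notin\Delta$. Thus $\Delta$ is a $\Gamma$-module if and only if it has no $\gamma$-hooks for $\gamma\in\Gamma$.

We use the interlacing coordinates of S. Kerov (\cite{kerov}). Put
$$f_\Delta(t)=\prod_{j\in\Delta\setminus(\Delta+1)}(t-j)\Big/\prod_{j\in(\Delta+1)\setminus\Delta}(t-j).$$
This function determines $\Delta$. We have $f_\NN=t$, and adding an element $s$ to $\Delta$ multiplies $f_\Delta$ by $(t-s)/(t-s-1)$. Every $\Delta$ has a unique translate which is \emph{normalized}, meaning that $|\Delta\setminus\NN|=|\NN\setminus\Delta|$. For normalized $\Delta$ we have $f_\Delta=t+O(t^{-1})$, so the substitution $f\mapsto f_\Delta$ defines a homomorphism $\Lambda\to\CC$.

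In this way the elements of $\Lambda$ become functions on the translation classes of the sets $\Delta$, and they separate these classes.

\begin{definition}
For $l\ge1$ and $\psi\in\Lambda[t]$ we put
$$R_l(\psi)=\Res\big(\psi(t)f(t)f(t-1)\cdots f(t-l+1)\big)\in\Lambda.$$
\end{definition}

For two generators, this deformation of the equations of $\OO_\Gamma$ is the one used in \cite{oy} to describe equivariant cohomology.

\begin{lemma}\label{hooks}
\begin{enumerate}
\item[(1)] If $\deg\psi\le d$ and $\psi_d$ is its component of degree $d$, then $\deg R_l(\psi)\le d+l+1$, and the component of this degree is $\Res(\psi_df^l)$.
\item[(2)] If $\Delta$ has no $l$-hook, then $R_l(\psi)$ vanishes at $\Delta$.
\item[(3)] If $\Delta$ is normalized and has exactly one $l$-hook $j$, then $R_l(\psi)$ vanishes at $\Delta$ if and only if $\psi$ vanishes at $f=f_\Delta$, $t=j+l$.
\end{enumerate}
\end{lemma}

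\begin{proof}
The series $f(t-i)$ differs from $f(t)$ by terms of lower degree, which gives (1). The other statements follow from
$$f_\Delta(t)\cdots f_\Delta(t-l+1)=\prod_{j\in\Delta\setminus(\Delta+l)}(t-j)\Big/\prod_{j\in(\Delta+l)\setminus\Delta}(t-j).$$
Indeed, the poles of this function are simple and lie at the points $j+l$, where $j$ is an $l$-hook.
\end{proof}

We now pass to the leading terms of the ideal of a finite set of points, as in \cite{gp}. The next proposition contains part (a) of the main theorem.

\begin{proposition}\label{criterion}
One has $\dim\OO_\Gamma\ge\chi(\Gamma)$. If equality holds, then every $\Psi\in\Lambda$ of degree at most $D$ which vanishes at all $\Gamma$-modules can be written as
$$\Psi=\sum_{\gamma\in\Gamma\setminus\{0\}}R_\gamma(\psi_\gamma),\qquad\deg\psi_\gamma\le D-\gamma-1.$$
\end{proposition}

\begin{proof}
Let $\widetilde I\subset\Lambda$ be the ideal of functions vanishing at all $\Gamma$-modules, and let $\gr\widetilde I$ be the ideal spanned by their components of top degree. Both have codimension $\chi(\Gamma)$. By Lemma \ref{hooks} we have $I_\Gamma\subset\gr\widetilde I$, which gives the inequality.

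If equality holds, then $I_\Gamma=\gr\widetilde I$. The component of degree $D$ of $\Psi$ is then $\sum\Res(\psi_\gamma f^\gamma)$, with $\psi_\gamma$ homogeneous of degree $D-\gamma-1$. The difference $\Psi-\sum R_\gamma(\psi_\gamma)$ lies in $\widetilde I$ and has degree less than $D$, and we conclude by induction.
\end{proof}

To apply Lemma \ref{hooks}(3), we need coordinates centered at the hook. Let
$$\PP=\CC[y_0,y_1,y_2,\ldots],\qquad\deg y_k=k+1.$$

\begin{lemma}\label{coords}
Fix $l\ge1$ and a set $\Delta_0$. There is an isomorphism $\Lambda[t]\simeq\PP$, identifying the filtrations by degree, with the following property. If $0$ is the only $l$-hook of $\Delta$, then $R_l(\psi)$ vanishes at the class of $\Delta$ if and only if $\psi$ vanishes at the point
\begin{equation}\label{point}
y_k=\sum_{s\in\Delta\setminus\Delta_0}\Big(s-\frac l2\Big)^k-\sum_{s\in\Delta_0\setminus\Delta}\Big(s-\frac l2\Big)^k,\qquad k\ge0.
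\end{equation}
\end{lemma}

\begin{proof}
Set $p_0=1$, $p_1=0$ and $q_k=\sum_{i=0}^k\binom kip_i(l/2-t)^{k-i}$. Then $\deg q_k=k$, and the top components of $q_1,q_2,\ldots$ freely generate $\Lambda[t]$. Let $q_k(\Delta)$ denote the sum of $(z-l/2)^k$ over the zeros $z$ of $f_\Delta$, minus the same sum over the poles. If $\Delta+j$ is normalized, then $q_k(\Delta)$ is the value of $q_k$ at $f=f_{\Delta+j}$, $t=j+l$.

Adding $s$ to $\Delta$ changes $q_k(\Delta)$ by $-\sum_{i<k}\binom ki(s-l/2)^i$. So we define $y_i\in\Lambda[t]$ by the triangular system
$$q_k=q_k(\Delta_0)-\sum_{i<k}\binom kiy_i,\qquad k\ge1,$$
and apply Lemma \ref{hooks}(3).
\end{proof}

\section{Arf semigroups}

Write $\Gamma=\{0=\gamma_0<\gamma_1<\ldots\}$ and $m_k=\gamma_k-\gamma_{k-1}$. Let $\theta(z)=\sum_{a\ge1}\theta_az^a$, and let $\Coef_a$ denote the coefficient of $z^a$.

\begin{lemma}\label{upper}
For every $\Gamma$, the ring $\gr_\mm\OO_\Gamma$ is a quotient of
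$$Q_\Gamma=\CC[\theta_1,\theta_2,\ldots]\big/\big(\Coef_a[\theta(z)^N]\ :\ N\ge1,\ a>\gamma_N-N\big).$$
\end{lemma}

\begin{proof}
Put $z=t^{-1}$ and $\theta_a=-p_{a+1}/(a+1)$, so that $f=te^{z\theta(z)}$. If $d>\gamma_N$, then $I_\Gamma$ contains
$$\Coef_d[e^{\gamma z\theta}]=\sum_{k\ge1}\frac{\gamma^k}{k!}\Coef_{d-k}[\theta^k]\qquad\mbox{for }\gamma=\gamma_1,\ldots,\gamma_N.$$
The matrix $(\gamma_i^k)_{1\le i,k\le N}$ is invertible. So a linear combination of these elements equals $\Coef_{d-N}[\theta^N]$ plus monomials with more than $N$ factors.
\end{proof}

The semigroup $\Gamma$ is called \emph{Arf} if all the sets $\Gamma[k]=\{\gamma_i-\gamma_k:i\ge k\}$ are semigroups. In this case $m_k\in\Gamma[k]$, so $m_1\ge m_2\ge\ldots$. The ring $Q_\Gamma$ is then a fusion product of $\mathfrak{sl}_2$-modules, and its dimension is given by a theorem of B. Feigin and E. Feigin.

\begin{theorem}[\cite{ff}]\label{fusion}
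Let $\kappa_1,\ldots,\kappa_r$ be positive integers and $e(z)=\sum_{i=0}^{r-1}e_iz^i$. The quotient of $\CC[e_0,\ldots,e_{r-1}]$ by the conditions that $e(z)^N$ is divisible by $z^{\sum_j\max(N-\kappa_j,0)}$ for all $N\ge1$ has dimension $\prod_j(\kappa_j+1)$.
\end{theorem}

\begin{theorem}\label{arf}
If $\Gamma$ is Arf, then $\gr_\mm\OO_\Gamma\simeq Q_\Gamma$ and
$$\dim\OO_\Gamma=\chi(\Gamma)=\prod_{k\ge1}\Big(\frac{k+1}{k}\Big)^{m_k-1}.$$
\end{theorem}

\begin{proof}
Let $\kappa$ be the partition conjugate to $(m_1-1,m_2-1,\ldots)$. It has $r=m_1-1$ parts, and $\gamma_N-N=\sum_j\min(N,\kappa_j)$. The substitution $e(z)=z^r\theta(1/z)$ identifies $Q_\Gamma$ with the ring of Theorem \ref{fusion}, whose dimension is the displayed product. By Proposition \ref{criterion} and Lemma \ref{upper}, it is enough to show that $\chi(\Gamma)$ equals this product.

Let $\nu(\Delta)$ be the number of minimal generators of a module, and let $W_\Gamma(y)=\sum y^{\nu(\Delta)}$, summed over the classes of $\Gamma$-modules. For a $\Gamma$-module $\Delta$, consider the $\Gamma[1]$-module $\Delta'=\Delta+\Gamma[1]$. Since $\Gamma\setminus\{0\}=m_1+\Gamma[1]$, the modules $\Delta$ with a given $\Delta'$ are the sets between $\Delta'+m_1$ and $\Delta'$ which contain the minimal generators of $\Delta'$. Moreover, $\nu(\Delta)=|\Delta\setminus(\Delta'+m_1)|$. The set $\Delta'\setminus(\Delta'+m_1)$ has $m_1$ elements and contains the minimal generators of $\Delta'$. Therefore
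$$W_\Gamma(y)=\sum_{\Delta'}y^{\nu(\Delta')}(1+y)^{m_1-\nu(\Delta')}=(1+y)^{m_1}W_{\Gamma[1]}\Big(\frac y{1+y}\Big).$$
We have $\Gamma[s]=\NN$ for large $s$, and $W_\NN(y)=y$. Iterating from $y=1$ gives $\chi(\Gamma)=\frac1{s+1}\prod_{k=1}^s\big(\frac{k+1}k\big)^{m_k}$, as required.
\end{proof}

\section{Polynomials in power sums}

For a finite set $S$ of numbers put $y_k(S)=\sum_{s\in S}s^k$. In particular, $y_0(S)=|S|$. An element of $\PP$ is determined by its values at the points $y(S)$. We call it \emph{even} or \emph{odd} if all its monomials have even or odd degree, respectively. These are the eigenvectors of the involution
$$\iota(y_k)=(-1)^{k+1}y_k.$$

\begin{lemma}\label{five}
Let $B\subset\CC$ be a set of five numbers which does not contain its arithmetic mean $\beta$. If $\psi\in\PP$ is even, has degree at most $6$ and vanishes at $y(S)$ for all $S\subset B$, then $\psi=0$.
\end{lemma}

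\begin{proof}
Expanding the products of power sums, we can write
$$\psi(y(S))=\sum_{j=0}^6\ \sum_{T\subset S,\,|T|=j}w_j(T)$$
for all finite $S\subset\CC$, where $w_j$ is a symmetric polynomial in $j$ variables of degree at most $6-j$. By induction on $j$, it vanishes on all $j$-element subsets of $B$. In particular, $w_0=0$.

Let $h(t)=\prod_{b\in B}(t-b)$ and $j\ge1$. The product of $w_j$ with the Vandermonde determinant is alternating and vanishes on $B^j$. Expand it in the $j\times j$ determinants formed from the basis $1,t,\ldots,t^4,h,th,\ldots$ of $\CC[t]$. The determinants involving a multiple of $h$ vanish on $B^j$. The others are linearly independent on $B^j$, so they do not occur. The degree bound now leaves only the determinant formed from $1,t,\ldots,t^{j-2},h$. Hence $w_j(T)$ is proportional to the divided difference $\Res\big(h(t)/\prod_{s\in T}(t-s)\big)$.

It follows that there is a linear functional $\lambda$ on the polynomials in $c$ of degree at most 5 such that
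$$\psi(y(S))=\lambda\Big(c^{-1}\Res\ h(t)\prod_{s\in S}\Big(1+\frac c{t-s}\Big)\Big).$$
We replace $t$ by $t-c/2$, which does not change $\Res$, and write
$$h(t-c/2)=\sum_{i=0}^5h_i(c)t^i,\qquad\prod_{s\in S}\frac{t-s+c/2}{t-s-c/2}=1+c\sum_{d\ge1}G_dt^{-d}.$$
Then $\psi=\lambda(\sum_ih_iG_{i+1})$. The coefficient of $t^{-d}$ in the logarithm of the product is $\frac1d\sum_s\big((s+c/2)^d-(s-c/2)^d\big)$. This is $cy_{d-1}$ plus a combination of $y_{d-3},y_{d-5},\ldots$. Thus $G_d$, as a polynomial in the $y_k$, has degree $d$ and the parity of $d$, and its top component is
$$\sum_{j=1}^d\frac{c^{j-1}}{j!}\Coef_d\big[(y_0z+y_1z^2+\ldots)^j\big].$$
The $d$ polynomials $\Coef_d[\ldots]$ are linearly independent.

Since $\psi$ is even, we have
$$\lambda(h_4G_5+h_2G_3+h_0G_1)=0.$$
The component of degree 5 gives $\lambda(c^jh_4)=0$ for $0\le j\le4$. As $h_4=-5(\beta+c/2)$, the functional $\lambda$ is a multiple of evaluation at $c=-2\beta$. If $\lambda\ne0$, the components of degrees 3 and 1 give in turn $h_2(-2\beta)=0$ and $h_0(-2\beta)=0$. But $h_0(-2\beta)=h(\beta)\ne0$.
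\end{proof}

The second lemma will be applied over a finite field.

\begin{lemma}\label{four}
Consider a field of characteristic greater than $7$ in which a polynomial $s^4-us-v$ with $uv\ne0$ has a set $B$ of four distinct roots. Let $\rho$ be an odd polynomial in the $y_k$ over this field, of degree at most $7$, which vanishes at the points
\begin{equation}\label{halfpoints}
\big(|S|\pm\tfrac12,\ y_1(S),\ y_2(S),\ \ldots\big),\qquad S\subset B.
\end{equation}
If the coefficients of $y_6$ and $y_1y_4$ in $\rho$ are zero, then $\rho=0$.
\end{lemma}

\begin{proof}
Put $x=2y_0$ and write
\begin{align*}
\rho={}&r_0+r_1y_1+r_2y_2+r_3y_3+r_{11}y_1^2+r_4y_4+r_{12}y_1y_2\\
&+x\,(a_5y_5+a_{13}y_1y_3+a_{22}y_2^2+a_{111}y_1^3)+a_{23}y_2y_3+a_{112}y_1^2y_2.
\end{align*}
Here the $a$'s are constants and the $r$'s are polynomials in $x$. The polynomials $r_0,r_1,r_3,r_{11}$ are odd, of degrees at most $7,5,3,3$. The polynomials $r_2,r_4,r_{12}$ are even, of degrees at most $4,2,2$.

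On the subsets of $B$ with $N$ elements we have
$$y_4=uy_1+vN,\qquad y_5=uy_2+vy_1,$$
and the other monomials reduce as follows:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 & N=1 & N=2 & N=3\\ \hline
y_1^2 & y_2 & y_1^2 & -y_2\\
y_1y_2 & y_3 & u & 3u-y_3\\
y_1^3 & y_3 & 3u-2y_3 & y_3-3u\\
y_1y_3 & uy_1+v & \frac32uy_1-\frac12y_2^2+2v & 2uy_1+v\\
y_2^2 & uy_1+v & y_2^2 & v-uy_1\\
y_1^2y_2 & uy_1+v & uy_1 & uy_1-v\\
y_2y_3 & uy_2+vy_1 & \frac32uy_2-\frac12uy_1^2 & 2uy_2-vy_1
\end{array}
$$
For $N=2$ this follows from $(s+s')(s^2+s'^2)=(s^4-s'^4)/(s-s')=u$ and Newton's identities in two variables. For $N=3$ it follows from $(y_1,y_2,y_3)=(-s,-s^2,3u-s^3)$, where $s$ is the omitted root.

The functions $1,y_1,y_2,y_3$ are linearly independent for $N=1$ and for $N=3$. For $N=2$, every function on the six pairs is a symmetric polynomial in $s,s'$ of degree at most 4: use the products $g(s)g(s')$, where $g$ is a quadratic vanishing at two of the roots. So the functions $1,y_1,y_2,y_3,y_1^2,y_2^2$ span, and hence form a basis. Therefore, after the reduction, each coefficient of $\rho$ vanishes at $x=2N\pm1$.

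We will use the identities
\begin{align}
2r(1)-3r(3)+r(5)&=0\quad\mbox{for even $r$ of degree at most 2},\label{even}\\
35r(1)-21r(3)+7r(5)-r(7)&=0\quad\mbox{for odd $r$ of degree at most 5}.\label{odd}
\end{align}

1. The coefficient of $y_2^2$ for $N=2$ gives $a_{13}=2b$, where $b=a_{22}$.

2. The coefficients of $y_1$ for $N=1,2,3$ are $H+va_{23}$, $H$ and $H-va_{23}$, where
$$H=r_1+(va_5+3ub)x+u(r_4+a_{112}).$$
Taking $x=3$ gives $a_{23}=0$. So $H$ vanishes at $1,3,5,7$.

3. The coefficient of $y_1^2$ for $N=2$ gives $r_{11}(3)=r_{11}(5)=0$, so $r_{11}=0$.

4. The coefficients of $y_2$ now show that $r_2+ua_5x$ vanishes at $1,3,5,7$. This polynomial has degree at most 4 and no cubic term, so $r_2=0$ and $a_5=0$.

5. The coefficient of $y_3$ for $N=2$ gives $r_3=2a_{111}x$. The coefficients of $y_3$ for $N=1,3$ then show that $r_{12}$ takes the values $-3a_{111}$, $-9a_{111}$, $15a_{111}$ at $1,3,5$. By (\ref{even}) we get $36a_{111}=0$. Hence $a_{111}$, $r_3$ and $r_{12}$ vanish.

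6. The constant terms for $N=0,1,2,3$ are now
\begin{gather*}
r_0,\qquad r_0+v(r_4+3bx+a_{112}),\\
r_0+v(2r_4+4bx),\qquad r_0+v(3r_4+3bx-a_{112}).
\end{gather*}
Comparing consecutive ones at $x=1,3,5$, we find
$$r_4(1)=-3b-a_{112},\qquad r_4(3)=-3b+a_{112},\qquad r_4(5)=5b+a_{112}.$$
By (\ref{even}) we get $a_{112}=2b$, and so $r_4=b(x^2-11)/2$.

7. The even part of $H$ is thus $ub(x^2-7)/2$. Its values at $1,3,5,7$ are $-3ub$, $ub$, $9ub$, $21ub$. Step 2 and (\ref{odd}) give $-84ub=0$, so $b=0$.

We are left with $\rho=r_0+r_1y_1$, where $r_0$ and $r_1$ vanish at $\pm1,\pm3,\pm5,\pm7$. Hence $\rho=0$.
\end{proof}

\begin{corollary}\label{two}
Let $B_n=\{5-n,\,9-n,\,11-n,\,12-n\}$. Let $V_n'\subset\PP$ be the space of polynomials of degree at most $7$ which vanish at the points (\ref{halfpoints}) for $B=B_n$ and at their images under $\iota$. Then $\dim V_n'\le2$ for $n=38$ and for all sufficiently large $n$.
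\end{corollary}

\begin{proof}
Modulo 23 the set $B_{38}$ is $\{-10,-6,-4,-3\}$, and
$$(s+3)(s+4)(s+6)(s+10)=s^4+23s^3+184s^2+612s+720\equiv s^4+14s+7.$$
So Lemma \ref{four} applies over $\mathbb{F}_{23}$. It states that a matrix, whose entries lie in $\ZZ[\frac12][n]$, has a nonzero maximal minor at $n=38$ modulo 23. This minor is then nonzero at $n=38$ and at all large $n$. For these $n$ the conclusion of the lemma holds over $\CC$ with $B=B_n$.

The space $V_n'$ is the sum of its odd and even parts. The odd part embeds in $\CC^2$ by the coefficients of $y_6$ and $y_1y_4$. If $\rho\in V_n'$ is even, then $y_0\rho$ lies in the odd part and has both coefficients zero, so $\rho=0$.
\end{proof}

\section{A counterexample}

Let $n\ge25$ and put
$$F=2n-1,\qquad A=\{5,9,11,12\},\qquad L=\{0,n,n+1,n+2,\ldots\},$$
$$\Gamma_n=L\setminus\big(\{F\}\cup(F-A)\big).$$
This is a semigroup because $F<2n$. For $n=38$ it is the semigroup of part (c) of the main theorem.

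\begin{theorem}\label{counter}
For $n=38$, and for all sufficiently large $n$, one has
$$\dim\OO_{\Gamma_n}>\chi(\Gamma_n).$$
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_n$, and let $\Gamma^-$ be the semigroup $\Gamma\setminus\{F-1\}$. Suppose that $\dim\OO_\Gamma=\chi(\Gamma)$.

\medskip
\emph{Step 1: functions vanishing at all $\Gamma$-modules.}
Let $\Delta$ be a $\Gamma$-module with an $F$-hook, translated so that this hook is $0$. Then $\Gamma\subset\Delta$, and $F-s\notin\Gamma$ for all $s\in\Delta$. Hence
$$\Gamma\subset\Delta\subset\Gamma\cup A\cup(F-A).$$
For $a,a'\in A$ we have $a+a'\le24$ and $a+a'\notin A$, so $F-a-a'\in\Gamma$. Thus if $\Delta$ meets $A$, it contains $F-A$. Setting $\Delta_0=L\setminus\{F\}$, we see that $\Delta$ is one of the sets
\begin{equation}\label{first}
\Delta_0\cup S,\qquad\Delta_0\setminus(F-S)
\end{equation}
with $S\subset A$. Each of them has $0$ as its only $F$-hook.

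Use Lemma \ref{coords} with $l=F$ and this $\Delta_0$. The points (\ref{point}) of the two sets in (\ref{first}) are $y(S-F/2)$ and its image under $\iota$. Let $V$ be the space of even polynomials of degree at most 6 which vanish at $y(S-F/2)$ for all $S\subset A$. There are $1+2+5+11=19$ monomials of degrees $0,2,4,6$, and there are 16 conditions. So
$$\dim V\ge3.$$
For $\psi\in V$ the function $R_F(\psi)$ has degree at most $F+7$. It vanishes at all $\Gamma$-modules, by Lemma \ref{hooks}(2) and Lemma \ref{coords}.

\medskip
\emph{Step 2: restriction to $\Gamma^-$-modules.}
Apply Proposition \ref{criterion} to $R_F(\psi)$ with $D=F+7$. At a $\Gamma^-$-module all terms of the resulting sum vanish, except the one with $\gamma=F-1$. So there is $\psi'\in\Lambda[t]$ of degree at most 7 such that
\begin{equation}\label{transfer}
R_F(\psi)=R_{F-1}(\psi')\quad\mbox{at all $\Gamma^-$-modules}.
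\end{equation}
Choosing $\psi'$ on a basis of $V$, we may assume that it depends linearly on $\psi$.

\medskip
\emph{Step 3: the possible $\psi'$.}
Put $\Delta_1=L\setminus\{F-1\}$ and consider the sets
\begin{equation}\label{second}
\Delta_1\cup(S-1)\cup E,\qquad\big(\Delta_1\setminus(F-S)\big)\cup E,
\end{equation}
where $S\subset A$ and $E\subset\{n-1\}$. These sets lie in $\NN$, and contain $\Gamma^-$ and all integers greater than $F-1$. They are $\Gamma^-$-modules. Indeed, it only remains to check the sums $a-1+\gamma$ in the first set, for $a\in S$ and $\gamma\in\Gamma^-\setminus\{0\}$. Such a sum is at least $n$, and it differs from $F-1$ because $F-a\notin\Gamma^-$.

Each set in (\ref{second}) has no $F$-hook, and has $0$ as its only $(F-1)$-hook. By (\ref{transfer}), the function $R_{F-1}(\psi')$ vanishes at all of them.

Now use Lemma \ref{coords} with $l=F-1=2n-2$ and reference set $\Delta_1$, and replace the coordinate $y_0$ by $y_0-\frac12$. Subtracting $l/2$ sends $a-1$, $F-a$ and $n-1$ to $a-n$, $n-a$ and $0$. So the sets (\ref{second}) give exactly the points (\ref{halfpoints}) for $B=B_n$ and their images under $\iota$. Hence $\psi'\in V_n'$. By Corollary \ref{two} we have $\dim V_n'\le2<\dim V$, so $\psi'=0$ for some nonzero $\psi\in V$.

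\medskip
\emph{Step 4: the contradiction.}
For this $\psi$, the function $R_F(\psi)$ vanishes at all $\Gamma^-$-modules. For every $S\subset A\cup\{1\}$ the set $\Delta_0\cup S$ is a $\Gamma^-$-module, because $F-S$ is disjoint from $\Gamma^-$. Its only $F$-hook is $0$. So, in the coordinates of Step 1, the even polynomial $\psi$ vanishes at $y(T)$ for all subsets $T$ of $\{1,5,9,11,12\}-F/2$. This set does not contain its mean $38/5-F/2$. Lemma \ref{five} gives $\psi=0$, a contradiction.
\end{proof}

\section{Gorenstein curves}

Let $\Gamma\ne\NN$ be a numerical semigroup, and let $F$ be the largest integer not in $\Gamma$. The curve $C_\Gamma$ is Gorenstein if and only if $\Gamma$ is \emph{symmetric}, that is, contains exactly one of $j$ and $F-j$ for every $j\in\ZZ$ (\cite{kunz}).

We use a construction of J. C. Rosales and P. A. Garc\'{\i}a-S\'anchez (\cite{rg}). Let $K=\{j:F-j\notin\Gamma\}$. This is a $\Gamma$-module with least element $0$. For an odd number $M>F$ put
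$$\Gamma^{(M)}=2\Gamma\cup(2K+M),$$
where $2S=\{2s:s\in S\}$. This is a numerical semigroup. It contains exactly one of $2j$ and $2F+M-2j$ for every $j$, so it is symmetric.

\begin{proposition}\label{double}
For fixed $\Gamma$ and $M\to\infty$,
$$\chi(\Gamma^{(M)})\le\frac{M+1}2\,\chi(\Gamma)^2,\qquad\dim\OO_{\Gamma^{(M)}}\ge\frac M2(\dim\OO_\Gamma)^2-O(1).$$
\end{proposition}

\begin{proof}
A $\Gamma^{(M)}$-module has the form $2\Delta'\cup(2\Delta''+M)$, where $\Delta'$ and $\Delta''$ are $\Gamma$-modules. Since $M\in\Gamma^{(M)}$, we have $\Delta''+M\subset\Delta'\subset\Delta''$. Up to even translations, the module is determined by the classes of $\Delta'$ and $\Delta''$ and by the number $|\Delta''\setminus\Delta'|\in\{0,\ldots,M\}$. Each translation class splits into two classes under even translations. This gives the first inequality.

Let $U=\OO_\Gamma\otimes\OO_\Gamma$, with maximal ideal $\mathfrak n$. Let $f_1,f_2$ be the series $f$ of the two factors, and let $p_j',p_j''$ be their coordinates. Define $\pi:\Lambda\to U$ by
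$$f(t)\mapsto\sqrt{f_1(t-1)f_2(t+1)}\in t+t^{-1}U[[t^{-1}]].$$
This homomorphism annihilates $I_{2\Gamma}$, and
$$\pi(p_k)=\frac{1+(-1)^k}2+\frac12\sum_{j\ge2}\binom kj\big(p_j'+(-1)^{k-j}p_j''\big).$$
Let $\tau\in1+\mathfrak n$ be the square root of $\pi(p_2)=1+\frac12(p_2'+p_2'')$. Modulo $\mathfrak n^2$, the element $\tau^{-k}\pi(p_k)$ equals $\pi(p_k)$ for odd $k$, and $\pi(p_k)-\frac k4(p_2'+p_2'')$ for even $k$. For each parity of $k$, the coefficient of $p_j'+(-1)^{k-j}p_j''$ is thus a polynomial in $k$ of degree exactly $j$. Only finitely many $p_j',p_j''$ are nonzero. It follows that $1$ and the elements $\tau^{-k}\pi(p_k)$ span $U/\mathfrak n^2$, so they generate $U$.

Therefore $U$ is the sum of the subspaces $U_d=\tau^{-d}\pi(\Lambda_d)$, where $\Lambda_d$ is the component of degree $d$. Multiplication by $p_2$ shows that $U_d\subset U_{d+2}$. So $U_d+U_{d+1}=U$ for large $d$, and
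$$\dim(\Lambda/I_{2\Gamma})_d+\dim(\Lambda/I_{2\Gamma})_{d+1}\ge(\dim\OO_\Gamma)^2.$$
The ideals $I_{2\Gamma}$ and $I_{\Gamma^{(M)}}$ agree in degrees at most $M$. Summing over these degrees gives the second inequality.
\end{proof}

\begin{corollary}
The ratio $\dim\OO_\Gamma/\chi(\Gamma)$ is unbounded on symmetric semigroups.
\end{corollary}

\begin{proof}
Let $\sigma$ be its supremum on symmetric semigroups. By Proposition \ref{double}, we have $\sigma\ge(\dim\OO_\Gamma/\chi(\Gamma))^2$ for every $\Gamma\ne\NN$. Theorem \ref{counter} gives $\sigma>1$, and taking the supremum over symmetric $\Gamma$ gives $\sigma\ge\sigma^2$. Hence $\sigma=\infty$.
\end{proof}

\end{document}
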